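\documentclass[12pt]{amsproc}
\usepackage{amssymb,amsmath,amsfonts,mathrsfs}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{quest}{Question}

\title{Mazur rotations problem, one plane at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mazur rotations problem; Lipschitz transitivity; Effros theorem; von Neumann--Jordan constant; Hilbert space}
\thanks{2020 {\it Mathematics Subject Classification}. 46B03, 46B04, 46C15}

\begin{document}

\begin{abstract}
We measure how far a single test vector has to move when an isometry moves a unit vector by $\delta$. A displacement $o(\delta^{1/3})$ forces the norm to be Euclidean. A displacement bounded by a constant less than $1$, for just one $\delta$, forces the space to be isomorphic to a Hilbert space, and the threshold $1$ is optimal. The isometries need only be defined on planes.
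\end{abstract}

\maketitle

\section*{Introduction}
A Banach space is {\em transitive} if its linear surjective isometries have a single orbit on the unit sphere. Hilbert spaces are transitive, and Mazur asked whether any other separable space is; see \cite{Banach}. The problem has an isomorphic half and an isometric half:

\begin{quest}\label{q:iso}
Must a separable transitive Banach space admit an equivalent Euclidean norm?
\end{quest}

\begin{quest}\label{q:met}
If it does, must the original norm be Euclidean?
\end{quest}

The surveys \cite{becerra,CFR} describe the history, and \cite{wu} contains recent reformulations. One line of attack asks that nearby points be joined by isometries close to the identity. A space $X$ is {\em $\Lambda$-Lipschitz-transitive} ($\Lambda$-LT) if for all unit vectors $x,y$ some surjective isometry $T$ satisfies $Tx=y$ and $\|T-{\bf I}_X\|\le\Lambda\|x-y\|$. Cabello S\'anchez proved in \cite[Section 2]{wheeling} that such norms are analytic, that $X$ is isomorphic to a Hilbert space if $\Lambda<3$ and, with an argument of Ivanov, that $X$ is a Hilbert space if $\Lambda=1$. Related conditions are studied in \cite{BRP,CDKKLM}.

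These hypotheses refer to the operator norm, whereas the topology that comes with Mazur's problem is the strong operator topology. In a separable transitive space, Effros's theorem allows us to fix a test vector $w$ first, and then to carry $x$ to any sufficiently close $y$ by an isometry that hardly moves $w$. The theorem gives no rate. This paper shows that a rate for a single test vector already settles both questions. Only the action of the isometry on the plane spanned by $x$ and $w$ will matter.

The paper is arranged as follows, after the notation at the end of this section.

Section~\ref{sec:act} introduces a modulus $\omega_X(\delta)$: the distance by which $w$ may have to move if $x$ is moved by $\delta$ and their span is to be moved isometrically. Every $\Lambda$-LT space has $\omega_X(\delta)\le\Lambda\delta$. We estimate the modulus of a large $L_p$-space.

Section~\ref{sec:iso} concerns Question~\ref{q:iso}. If $\omega_X(\delta)<1$ for one $\delta>0$, then $X$ is isomorphic to a Hilbert space, and no larger constant will do. For transitive spaces we also obtain this conclusion from any rate in Effros's theorem, however slow, with constants that may depend on the test vector.

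Section~\ref{sec:met} contains the main result:
$$
\liminf_{\delta\to0}\frac{\omega_X(\delta)}{\delta^{1/3}}=0\quad\implies\quad X\text{ is a Hilbert space.}
$$
Compared with the analyticity theorem of \cite{wheeling}, the operator norm is replaced by one test vector, the Lipschitz estimate by $o(\delta^{1/3})$, and surjective isometries by isometric embeddings of planes, while the conclusion is that the norm is Euclidean. Separability is not assumed.

Section~\ref{sec:misc} records what remains open and where the borrowed ideas come from. We do not solve Mazur's problem, and we do not know whether the exponent $1/3$ is optimal.

\subsection*{Notations, conventions}
Banach spaces are real and have dimension at least $2$; a complex space is covered by its underlying real space. We write $S$ or $S_X$ for the unit sphere, $S^*$ for that of the dual, and $\Iso(X)$ for the group of linear surjective isometries. ``Hilbert space'' is meant isometrically.

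We put $\varphi(x)=\frac12\|x\|^2$ and
$$
\Delta_h\varphi(x)=\varphi(x+h)+\varphi(x-h)-2\varphi(x),
$$
a nonnegative, even, convex function of $h$. Also,
$$\rho(t)=\sup\{\Delta_h\varphi(x):x\in S,\ \|h\|\le t\}.$$
If $x\in S$, expanding the squares around $1$ gives
\begin{equation}\label{eq:squares}
0\le \Delta_h\varphi(x)-\big(\|x+h\|+\|x-h\|-2\big)\le\|h\|^2 .
\end{equation}
The space is {\em $2$-smooth} if $\Delta_h\varphi(x)\le K\|h\|^2$, and {\em $2$-convex} if $\Delta_h\varphi(x)\ge k\|h\|^2$ with $k>0$, for all $x,h$. By homogeneity it suffices to test $x\in S$. By \eqref{eq:squares}, $2$-smooth spaces are uniformly smooth.

Averaging over signs shows that $2$-smooth spaces have type $2$ and $2$-convex spaces have cotype $2$. If $X^*$ has type $2$, then $X$ has cotype $2$. Kwapie\'n's theorem \cite{kwapien} says that a space of type $2$ and cotype $2$ is isomorphic to a Hilbert space.

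If $X$ is smooth, the duality map $J:X\to X^*$ is the derivative of $\varphi$. Uniformly smooth spaces are reflexive. If $X$ is uniformly smooth and uniformly convex, then $J$ is a bijection and both $J$ and $J^{-1}$ are uniformly continuous on bounded sets; see \cite{BL} for this background.

The norm of a quadratic form is $\|g\|=\sup_{w\in S}|g(w)|$. The associated symmetric bilinear form, denoted by the same letter, satisfies $|g(u,v)|\le2\|g\|\|u\|\|v\|$. Finally, $X_{\mathscr U}$ is the ultrapower of $X$ along a free ultrafilter on $\N$.

\section{Moving one vector at a time}\label{sec:act}

\begin{defi}
Two pairs $(x,w)$ and $(y,w')$ in $X$ are {\em congruent}, written $(x,w)\cong(y,w')$, if $\|sx+tw\|=\|sy+tw'\|$ for all $s,t\in\R$. We put
$$
\omega_X(\delta)=\sup_{\substack{x,y,w\in S\\ \|x-y\|\le\delta}}\inf\big\{\|w'-w\|:(y,w')\cong(x,w)\big\},
$$
with $\inf\varnothing=\infty$. The subscript is omitted when $X$ is understood.
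\end{defi}

The function $\omega$ is nondecreasing, and taking $w=x$ shows that $\omega(\delta)\ge\delta$ for $\delta\le2$. Since $(Tx,Tw)\cong(x,w)$ for $T\in\Iso(X)$, transitive spaces have $\omega\le2$ and $\Lambda$-LT spaces have $\omega(\delta)\le\Lambda\delta$.

We shall use the definition in the following form. If $\omega(\delta)<\mu$ and $x,y\in S$ are at distance at most $\delta$, then every $h\in X$ has a companion $h'$ with
\begin{equation}\label{eq:companion}
(y,h')\cong(x,h),\qquad\|h'-h\|\le\mu\|h\|.
\end{equation}
Choosing companions coordinatewise, we see that
\begin{equation}\label{eq:ultra}
\omega_{X_\mathscr U}(\delta/2)\le\omega_X(\delta).
\end{equation}

The next example marks the limit of what a bound at one scale can imply.

\begin{prop}\label{prop:Lp}
For each $1<p<\infty$ there is an infinite-dimensional $L_p$-space $X$ with $\lim_{\delta\to0}\omega_X(\delta)\le2^{1/p}$.
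\end{prop}

\begin{proof}
Let $\Gamma$ be uncountable and let $X$ be the $\ell_p$-sum of $\Gamma$ copies of $L_p([0,1]^\Gamma)$. Take $x,y,w\in S$ with $\|x-y\|\le\eta^2$, where $0<\eta<1$ is so small that $(2\eta)^p\le\eta$. These vectors involve only countably many copies and coordinates. We may thus regard them as functions on a $\sigma$-finite space $\Omega$, in such a way that $X$ contains $L_p(\Omega\times[0,1]^2)$ and a unit vector $e$ disjoint from that subspace.

Let $\nu$ be the distribution of $w/x$ under the probability with density $|x|^p$, and let $\kappa=\|w1_{\{x=0\}}\|$. Then
$$
\|sx+tw\|^p=\int|s+t\tau|^p\,d\nu(\tau)+|t|^p\kappa^p .
$$
Hence $w'=fy+\kappa e$ satisfies $(y,w')\cong(x,w)$ whenever $f$ is a function on $\Omega\times[0,1]^2$ with distribution $\nu$ under the density $|y|^p$.

Put $A=\{x\ne0,\ |y-x|\le\eta|x|\}$ and $\theta=(1-\eta)^p$. Off $A$ we have $|y|\le2|y-x|/\eta$, so that
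$$m:=\|y1_{A^c}\|^p\le(2\eta)^p\le1-\theta.$$
On $A$ the function $\theta|x/y|^p$ lies between $\big(\frac{1-\eta}{1+\eta}\big)^p$ and $1$. Split $\Omega\times[0,1]^2$ into
$$
P_1=\{(\zeta,s_1,s_2):\zeta\in A,\ s_1\le\theta|x(\zeta)/y(\zeta)|^p\},\qquad P_2=A^c\times[0,1]^2,
$$
and the remainder $P_3$. On $P_1$ let $f=w/x$. This piece contributes a measure $\nu_1\le\theta\nu$ to the distribution of $f$. On $P_2$ and $P_3$ choose $f$ as a function of $s_2$, so that they contribute $m\nu$ and $\nu-\nu_1-m\nu$, respectively. These are nonnegative measures with the correct masses. Now
$$
\|(w'-w)1_{P_1}\|\le\eta,\quad \|w'1_{P_2}\|^p\le m,\quad \|w1_{P_3}\|^p\le1-\Big(\frac{1-\eta}{1+\eta}\Big)^p,
$$
and all three bounds tend to $0$ with $\eta$. What is left of $w'-w$ is $(w'1_{P_3}+\kappa e)-w1_{P_2}$, a difference of two disjoint vectors of norm at most $1$.
\end{proof}

\section{The isomorphic problem}\label{sec:iso}

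\subsection{A sharp criterion at one scale}

\begin{theorem}\label{th:iso}
If $\omega_X(\delta)<1$ for some $\delta>0$, then $X$ is $2$-smooth and $2$-convex, hence isomorphic to a Hilbert space. The constant $1$ cannot be replaced by a larger one.
\end{theorem}

The last assertion is Proposition~\ref{prop:Lp} with $p$ large. For the first we need two lemmas. The first holds in every Banach space and says that a norm cannot be very curved in a fixed direction at all points of a cap.

\begin{lemma}\label{lem:cap}
Given $x\in S$, $h\in X$ and $0<\delta\le1$, there is $y\in S$ with $\|y-x\|\le\delta$ and $\Delta_h\varphi(y)\le9\|h\|^2/\delta$.
\end{lemma}

\begin{proof}
We may assume $\tau=\|h\|>0$. Let $n=\lfloor\delta/(4\tau)\rfloor+1$. The function $u(s)=\|x+sh\|$ is convex and $\tau$-Lipschitz, so the telescoping sum
$$
\sum_{i=0}^{n-1}\big(u(2i+2)+u(2i-2)-2u(2i)\big)
$$
is at most $4\tau$. Choose $i$ whose term is at most $4\tau/n\le16\tau^2/\delta$, and put $r=u(2i)$ and $y=(x+2ih)/r$. As $\|2ih\|\le\delta/2$, we have $0<r\le2$ and $\|y-x\|\le\delta$. By convexity,
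$$
\|y+h\|+\|y-h\|-2=\frac{u(2i+r)+u(2i-r)-2u(2i)}{r}\le\frac{8\tau^2}{\delta}.
$$
Now apply \eqref{eq:squares}.
\end{proof}

The second lemma repeats an argument from \cite[Corollary 2.13]{CDKKLM}.

\begin{lemma}\label{lem:uc}
If $X$ is $2$-smooth and $\omega_X(\delta)<\infty$ for some $\delta>0$, then $X$ is uniformly convex.
\end{lemma}

\begin{proof}
The space $Y=X_\mathscr U$ is $2$-smooth, hence reflexive, so its ball has an extreme point. A point $x\in S_Y$ fails to be extreme exactly when $\|x\pm h\|=1$ for some $h\ne0$. By \eqref{eq:companion} and \eqref{eq:ultra}, this failure passes to all points of $S_Y$ within distance $\delta/2$ of $x$. As $S_Y$ is connected, all its points are extreme. So $X_\mathscr U$ is strictly convex, which means that $X$ is uniformly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:iso}]
We may assume $\delta\le1$. Fix $\mu$ with $\omega(\delta)<\mu<1$. Let $x\in S$ and $\|h\|\le t$. Apply Lemma~\ref{lem:cap} to $x$ and $h/(1-\mu)$ to obtain $y$, and take $h'$ as in \eqref{eq:companion}. Since
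$$
h'=(1-\mu)\frac{h}{1-\mu}+\mu\frac{h'-h}{\mu},
$$
convexity gives
$$
\Delta_h\varphi(x)=\Delta_{h'}\varphi(y)\le\frac{9t^2}{(1-\mu)\delta}+\mu\rho(t).
$$
Taking the supremum, we get $\rho(t)\le9t^2/\big((1-\mu)^2\delta\big)$. So $X$ is $2$-smooth.

By Lemma~\ref{lem:uc} there is $\delta^*\in(0,1]$ such that $J^{-1}$ sends points of $S^*$ at distance at most $\delta^*$ to points at distance at most $\delta$. Let $\varphi^*=\frac12\|\cdot\|^2$ on $X^*$ and $s=(1-\mu)\delta^*/9$. Given $x\in S$ and $h\in X$, put $\xi=sJh$. Lemma~\ref{lem:cap}, applied in $X^*$, provides $f\in S^*$ with
$$\|f-Jx\|\le\delta^*,\qquad \Delta_\xi\varphi^*(f)\le s(1-\mu)\|h\|^2.$$
Let $y=J^{-1}f$ and take $h'$ as in \eqref{eq:companion}, so that $\langle\xi,h'\rangle\ge s(1-\mu)\|h\|^2$. Adding the two inequalities
$$\langle f\pm\xi,y\pm h'\rangle\le\varphi^*(f\pm\xi)+\varphi(y\pm h')$$
we obtain $2\langle\xi,h'\rangle\le\Delta_\xi\varphi^*(f)+\Delta_{h'}\varphi(y)$. Therefore
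$$
\Delta_h\varphi(x)=\Delta_{h'}\varphi(y)\ge s(1-\mu)\|h\|^2 .
$$
Thus $X$ is $2$-convex, and Kwapie\'n's theorem applies.
\end{proof}

\subsection{Rates in Effros's theorem}
Let $X$ be transitive, fix $x_0\in S$, and put
$$
e_\delta(w)=\sup_{\substack{y\in S\\ \|y-x_0\|\le\delta}}\inf\big\{\|Tw-w\|:T\in\Iso(X),\ Tx_0=y\big\}.
$$
This is a homogeneous, $2$-Lipschitz function of $w\in X$, and transitivity gives $\omega(\delta)\le\sup_{w\in S}e_\delta(w)$. If $X$ is separable, Effros's theorem \cite{effros} says that $T\mapsto Tx_0$ is an open map from $\Iso(X)$, with the strong operator topology, onto $S$. In that case $e_\delta(w)\to0$ as $\delta\to0$, for each $w$. The next result shows that, in a counterexample to Question~\ref{q:iso}, a typical $w$ would violate any prescribed rate.

\begin{theorem}\label{th:rate}
Let $X$ be transitive and let $r(\delta)>0$ tend to $0$ with $\delta$. If the set of those $w\in X$ for which $e_\delta(w)=O(r(\delta))$ as $\delta\to0$ is nonmeagre, then $X$ is isomorphic to a Hilbert space.
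\end{theorem}

\begin{proof}
One of the closed sets $\{w:e_\delta(w)\le nr(\delta)\text{ for all }\delta\le1/n\}$ has interior points. Hence:

\smallskip
\noindent$(\dag)$ As $\delta\to0$, $e_\delta\to0$ uniformly on a nonempty bounded open set $U$.
\smallskip

We first show that $(\dag)$ makes $X$ $2$-smooth. After dilating, $U$ contains a closed ball with centre $w_0$ and radius $1$. Put $R=\|w_0\|+1$ and fix $\delta\le1$ with $e_\delta<1/2$ on $U$.

Let $\|h\|\le t$ and let $k$ be either of $h_\pm=tw_0\pm h$. Apply Lemma~\ref{lem:cap} to $x_0$ and $2k$ to obtain $y$, and choose $T\in\Iso(X)$ with $Tx_0=y$ and $\|Tk-k\|\le t/2$. As $Tk$ is the midpoint of $2k$ and $2(Tk-k)$,
$$
\Delta_k\varphi(x_0)=\Delta_{Tk}\varphi(y)\le18R^2t^2/\delta+\rho(t)/2.
$$
The same bound holds for $\Delta_h\varphi(x_0)$, because $h=(h_+-h_-)/2$. By transitivity, $\rho(t)\le36R^2t^2/\delta$.

By Lemma~\ref{lem:uc}, $J$ is now a homeomorphism onto $X^*$, uniformly continuous on bounded sets. Moreover $J(Tw)=(T^{-1})^*Jw$ for $T\in\Iso(X)$. So $X^*$ is transitive and satisfies $(\dag)$, with base point $Jx_0$ and open set $J(U)$. By the first part $X^*$ is $2$-smooth too, and $X$ has type $2$ and cotype $2$.
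\end{proof}

\section{H\"older transitivity}\label{sec:met}

This section is devoted to the main result.

\begin{theorem}\label{th:main}
Let $X$ be a Banach space which is not a Hilbert space.
\begin{itemize}
\item[(a)] There is $c>0$ such that $\omega_X(\delta)\ge c\,\delta^{1/3}$ for all $0<\delta\le1$.
\item[(b)] If $\omega_X(\delta_0)<10^{-5}$ for some $\delta_0>0$, then $\liminf_{\delta\to0}\omega_X(\delta)/\delta^{1/3}$ is bounded below by a positive number depending only on $\delta_0$.
\end{itemize}
\end{theorem}

Part (b) says that the obstruction does not fade as the norm approaches a Euclidean one. Throughout the proof we write
$$\gamma=\gamma(X)=\liminf_{\delta\to0}\frac{\omega_X(\delta)^3}{\delta},\qquad \mu=10^{-5}.$$
We first show that, when $\gamma$ is finite, the pairing $\langle Jp,q\rangle$ is symmetric up to a cubic error. We then take a plane on which the parallelogram law fails as badly as possible, and move it along itself.

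\subsection{Smoothness}
In this subsection we assume $\gamma<\infty$. Then $\omega(\delta)\to0$ as $\delta\to0$, and $X$ is $2$-smooth, with constant $K$ say, by Theorem~\ref{th:iso}. We use Alexandrov's theorem: a convex function on a finite-dimensional space has a second order Taylor expansion at almost every point \cite[Section 6.4]{EG}.

\begin{lemma}\label{lem:hess}
For every $p\ne0$ the limit
$$g_p(w)=\lim_{s\to0}s^{-2}\Delta_{sw}\varphi(p)$$
exists and is a quadratic form in $w$. It satisfies $0\le g_p(w)\le K\|w\|^2$, $g_{tp}=g_p$ for $t>0$, and
$$
\|g_x-g_y\|\le4K\omega(\|x-y\|)\qquad(x,y\in S).
$$
Moreover, $s\mapsto\varphi(p+sw)$ has second derivative $g_{p+sw}(w)$ wherever $p+sw\ne0$, and $g_p(p,\cdot)=Jp$.
\end{lemma}

\begin{proof}
The function $Q^s_x(w)=s^{-2}\Delta_{sw}\varphi(x)$ is convex and lies between $0$ and $4K$ for $\|w\|\le2$. So it is $4K$-Lipschitz on the unit ball. Congruent pairs give it the same value, whence
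$$
|Q^s_x(w)-Q^s_y(w)|\le4K\omega(\|x-y\|)\qquad(x,y,w\in S),
$$
uniformly in $s$. Let $F$ be a finite-dimensional subspace. By Alexandrov's theorem and homogeneity, $Q^s_y$ converges on $F$ to a quadratic form for a dense set of $y\in S_F$. The displayed estimate extends this to all $y\in S_F$. This gives the first assertions.

The convex function $s\mapsto\varphi(p+sw)$ has Lipschitz derivative, by $2$-smoothness. Its second derivative equals $g_{p+sw}(w)$ almost everywhere, and hence wherever $p+sw\neq0$, by continuity. Finally, differentiating
$$\varphi\big(p+s(p+w)\big)=(1+s)^2\varphi\big(p+\tfrac{s}{1+s}w\big)$$
twice at $s=0$ gives $g_p(p+w)=\|p\|^2+2\langle Jp,w\rangle+g_p(w)$. Since $g_p(p)=\|p\|^2$, we get $g_p(p,\cdot)=Jp$.
\end{proof}

Put $V=\sup_{x,y\in S}\|g_x-g_y\|\le K$ and, for $0<t\le1/2$,
$$
m(t)=\sup\{\|g_{x+h}-g_x\|:x\in S,\ \|h\|\le t\}.
$$
The lemma gives $m(t)\le4K\omega(2t)$. This bound can be improved to a Lipschitz one.

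\begin{prop}\label{prop:lip}
Suppose $\omega(\delta_0)<\mu$, where $0<\delta_0\le1$, and let $M=100V/\delta_0$. Then $m(t)\le Mt$ for $0<t\le1/4$, and
\begin{equation}\label{eq:cubic}
|\langle Jp,q\rangle-\langle Jq,p\rangle|\le M\|p-q\|^3
\end{equation}
for all $p,q\in S$ with $\|p-q\|\le1/4$.
\end{prop}

\begin{proof}
The hypothesis only sees planes, so we introduce, for $0<t\le1/2$,
$$
\theta(t)=\sup\{|g_{x+sw}(w)-g_x(w)|:x,w\in S,\ 0<s\le t\}.
$$

{\em Step 1: for $t\le1/4$ one has $m(2t)\le4m(t)$ and $m(t)\le6\theta(2t)$.}
For the first inequality, cut the segment from $x$ to $x+h$ into four equal parts and note that its points have norm at least $1/2$. For the second, let
$$R_p(v)=\varphi(p+v)-\varphi(p)-\langle Jp,v\rangle-\tfrac12g_p(v).$$
Taylor's formula gives $|R_p(v)|\le\frac12\theta(2t)\|v\|^2$ if $\|v\|\le2t\|p\|$. Take $x\in S$, $\|h\|\le t$ and $\|w\|=t$. Expanding first at $x$ and then at $x+h$,
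\begin{align*}
\Delta_w\varphi(x+h)&=g_x(w)+R_x(h+w)+R_x(h-w)-2R_x(h)\\
&=g_{x+h}(w)+R_{x+h}(w)+R_{x+h}(-w).
\end{align*}
The remainders add up to at most $6\theta(2t)t^2$ in absolute value.

\smallskip
{\em Step 2: for $t\le1/2$ one has}
\begin{equation}\label{eq:theta}
\theta(t)\le m(2\mu t)+4\mu\, m(t)+4Vt/\delta_0 .
\end{equation}
Fix $x,w\in S$ and $0<s\le t$, and let $n=\lfloor\delta_0/(4s)\rfloor+1$. Define
$$x_0=x,\qquad x_{i+1}=x_i+s\|x_i\|w,\qquad y_i=x_i/\|x_i\|.$$
By induction $\|x_i-x\|\le2is\le\delta_0/2$ for $i<n$, so $\|y_i-x\|\le\delta_0$. The numbers
$$
d_i=g_{y_i+sw}(w)-g_{y_i}(w)=g_{x_{i+1}}(w)-g_{x_i}(w)\qquad(0\le i<n)
$$
telescope, and so $|\sum_id_i|\le V$. For $y=y_i$ choose $w'\in S$ with $(y,w')\cong(x,w)$ and $\|w'-w\|\le\mu$. Congruence gives $d_0=g_{y+sw'}(w')-g_y(w')$. Therefore
$$
d_0-d_i=(g_{y+sw'}-g_{y+sw})(w')+(g_{y+sw}-g_y)(w'+w,\,w'-w),
$$
and $|d_0-d_i|\le m(2\mu t)+4\mu\, m(t)$. Averaging over $i$ and using $n\ge\delta_0/(4t)$ proves \eqref{eq:theta}.

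\smallskip
{\em Step 3: iteration.} For $t\le1/4$ the first two steps give
$$m(t)\le6m(4\mu t)+96\mu\, m(t)+48Vt/\delta_0.$$
With $r=4\mu$, this implies $m(t)\le12m(rt)+96Vt/\delta_0$. Since $96/(1-12r)<100$, iteration yields
$$
m(t)\le12^Nm(r^Nt)+Mt\qquad(N\in\N).
$$
As $\gamma<\infty$, there are $\delta_n\to0$ with $\omega(\delta_n)=O(\delta_n^{1/3})$. Let $N=N(n)$ be the least integer with $2r^Nt\le\delta_n$. Then $N\to\infty$ and $\delta_n<r^{N-1}$, so
$$m(r^Nt)\le4K\omega(\delta_n)=O(r^{N/3}).$$
Because $12r^{1/3}<1/2$, letting $n\to\infty$ gives $m(t)\le Mt$.

Finally, let $u(s)=\varphi(p+s(q-p))$. Since $u(0)=u(1)$, integration by parts gives
$$
\langle Jp,q\rangle-\langle Jq,p\rangle=u'(0)+u'(1)=\int_0^1(2s-1)\big(u''(s)-u''(0)\big)\,ds,
$$
and \eqref{eq:cubic} follows.
\end{proof}

\subsection{Moving an extremal plane along itself}
The von Neumann--Jordan constant of $X$ is
$$
\lambda=\sup_{(a,b)\ne(0,0)}\frac{\|a+b\|^2+\|a-b\|^2}{2\|a\|^2+2\|b\|^2}\in[1,2].
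$$
It equals $1$ exactly when $X$ is a Hilbert space; see \cite{clarkson}. Call $(a,b)$ {\em extremal} if it attains the supremum. Such a pair maximizes
$$\varphi(a+b)+\varphi(a-b)-2\lambda\big(\varphi(a)+\varphi(b)\big)$$
over $X\times X$. If $X$ is smooth, differentiation in each variable gives
$$J(a+b)+J(a-b)=2\lambda Ja,\qquad J(a+b)-J(a-b)=2\lambda Jb,$$
and hence
\begin{equation}\label{eq:crit}
J(a+b)=\lambda(Ja+Jb).
\end{equation}
This is an identity between functionals on the whole of $X$, although extremality is a property of the plane spanned by $a$ and $b$. In particular, it holds for every pair congruent to $(a,b)$.

\begin{prop}\label{prop:plane}
Assume $\gamma<\infty$ and let $M$ be as in Proposition~\ref{prop:lip}. Let $(a,b)$ be an extremal pair with $\|b\|\le\|a\|=1$ and $\dist(b,\R a)\ge\sigma>0$. Then $\lambda-1\le C M\gamma$, where $C$ depends only on $\sigma$.
\end{prop}

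\begin{proof}
All implied constants in this proof depend only on $\sigma$. Let $E$ be the span of $a$ and $b$. The coordinates of a vector $u\in E$ in this basis are $O(\|u\|)$.

For a linear isometric embedding $j:E\to X$, define a linear map $L_j:E\to X^*$ by
$$L_ja=J(ja),\qquad L_jb=J(jb).$$
Write $L$ for $L_j$ when $j$ is the inclusion. Then $\|L_j\|=O(1)$. The pair $(ja,jb)$ is extremal, so \eqref{eq:crit} gives
\begin{equation}\label{eq:third}
L_j(a+b)=\lambda^{-1}J\big(j(a+b)\big).
\end{equation}
Differentiating the identity $\varphi\circ j=\varphi|_E$ at $a$ and at $b$ gives
\begin{equation}\label{eq:same}
\langle L_ju,jv\rangle=\langle Lu,v\rangle\qquad(u,v\in E).
\end{equation}

Fix $z\in S_E$ and a vector $v\in S_E$ tangent to $S_E$ at $z$, that is, $\langle Jz,v\rangle=0$. We claim that
\begin{equation}\label{eq:tangent}
\langle Lz,v\rangle=O(M\gamma).
\end{equation}
Take $\delta_n\to0$ with $\omega(\delta_n)^3/\delta_n\to\gamma$. Put $\eps_n=\omega(\delta_n)+\delta_n$, so that $\eps_n^3/\delta_n\to\gamma$ as well. Since $E$ is smooth, we can choose $d_n\in E$ with
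$$z+d_n\in S_E,\qquad \|d_n\|=\delta_n,\qquad d_n/\delta_n\to v.$$
By the definition of $\omega$, there is an isometric embedding $j=j_n$ with $jz=z+d_n$ and $\|jv-v\|\le\eps_n$. If $u=sz+tv$, then $|s|\le\|u\|$ and $|t|\le2\|u\|$. Thus
\begin{equation}\label{eq:near}
\|ju-u\|\le3\eps_n\|u\|\qquad(u\in E).
\end{equation}

We compute in two ways the value at $z$ of the quadratic form
$$
\beta(u)=\langle Lu,ju\rangle-\langle L_ju,u\rangle\qquad(u\in E).
$$
If $u$ is one of $a$, $b$, $a+b$, the definition of $L_j$ and \eqref{eq:third} show that $\beta(u)$ is $1$ or $\lambda^{-1}$ times
$$\langle Ju,ju\rangle-\langle J(ju),u\rangle.$$
For large $n$ this is $O(M\eps_n^3)$, by \eqref{eq:cubic} and \eqref{eq:near}. A quadratic form on $E$ is determined by its values at these three points, so
$$
\beta(z)=O(M\eps_n^3).
$$
On the other hand, $z=j(z-d_n)+(jd_n-d_n)$. Using \eqref{eq:same} and \eqref{eq:near},
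\begin{align*}
\beta(z)&=\langle Lz,z+d_n\rangle-\langle Lz,z-d_n\rangle-\langle L_jz,jd_n-d_n\rangle\\
&=2\langle Lz,d_n\rangle+O(\eps_n\delta_n).
\end{align*}
Compare the two expressions, divide by $\delta_n$ and let $n\to\infty$. This proves \eqref{eq:tangent}.

Now write $\langle Lu,v\rangle=B(u,v)+\kappa\det(u,v)$ on $E\times E$, with $B$ symmetric and the determinant taken in the basis $(a,b)$. Let $z(\tau)$ be a $C^1$ parametrization of $S_E$ by arc length in the norm of $E$; the total length is at most $8$. Then \eqref{eq:tangent} reads
$$
\frac12\frac{d}{d\tau}B(z,z)+\kappa\det(z,z')=O(M\gamma).
$$
The function $\det(z,z')$ has constant sign, so integration around the closed curve gives $|\kappa|\int|\det(z,z')|\,d\tau=O(M\gamma)$. Integration along arcs then shows that $B(z,z)$ oscillates by $O(M\gamma)$ on $S_E$. As $B(a,a)=1$, we obtain
$$
\|u\|^2=B(u,u)+O(M\gamma)\|u\|^2\qquad(u\in E).
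$$
The form $B$ satisfies the parallelogram law. Hence
$$
2(\lambda-1)(1+\|b\|^2)=\|a+b\|^2+\|a-b\|^2-2\|a\|^2-2\|b\|^2=O(M\gamma).\qedhere
$$
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
The ultrapower $X_\mathscr U$ has the same constant $\lambda>1$ as $X$ and contains an extremal pair. By \eqref{eq:ultra}, passing to it at most doubles $\gamma$, and the hypothesis of (b) survives with $\delta_0/2$ in place of $\delta_0$. So, in order to bound $\gamma$ from below, we may assume that $X$ has an extremal pair $(a,b)$, with $\|b\|\le\|a\|=1$. Collinear pairs satisfy the parallelogram law, so $\dist(b,\R a)>0$.

(a) If $\gamma=0$, Proposition~\ref{prop:plane} gives $\lambda=1$, a contradiction. Thus $\gamma>0$. Together with $\omega(\delta)\ge\delta$, this proves (a).

(b) We may assume $\gamma<\infty$ and $\delta_0\le1$. We have to control $M$ and $\dist(b,\R a)$. Put $s=\delta_0/400$ and let $x,w\in S$. The definition of $\lambda$, applied to $(x,sw)$ and to $(x+sw,x-sw)$, gives $|\Delta_{sw}\varphi(x)-s^2|\le2(\lambda-1)$. Taylor's formula and Proposition~\ref{prop:lip} give
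$$|g_x(w)-s^{-2}\Delta_{sw}\varphi(x)|\le m(s)\le V/4.$$
Therefore $|g_x(w)-1|\le V/4+2(\lambda-1)/s^2$ for all $x,w\in S$, and it follows that
\begin{equation}\label{eq:V}
V\le8(\lambda-1)/s^2.
\end{equation}

The function $D(h)=\Delta_h\varphi(a)-\|h\|^2$ vanishes on $\R a$, and $D(b)\ge\lambda-1$. Its derivative is $J(a+h)-J(a-h)-2Jh$. By Lemma~\ref{lem:hess},
$$\|Jp-g_a(p,\cdot)\|\le2V\|p\|\qquad(p\in X),$$
so this derivative has norm at most $20V$ when $\|h\|\le2$. A point of $\R a$ nearest to $b$ has norm at most $2$. Hence $\lambda-1\le20V\dist(b,\R a)$, and \eqref{eq:V} yields $\dist(b,\R a)\ge s^2/160$.

Since $M=100V/\delta_0$, Proposition~\ref{prop:plane} and \eqref{eq:V} now give $\lambda-1\le C'(\lambda-1)\gamma$, with $C'$ depending only on $\delta_0$. So $\gamma\ge1/C'$.
\end{proof}

\subsection{Back to the isometry group}
In terms of surjective isometries the theorem takes the following form.

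\begin{cor}\label{cor:equiv}
The following conditions on a Banach space $X$ are equivalent:
\begin{itemize}
\item[(i)] The norm of $X$ is Euclidean.
\item[(ii)] $X$ is $\Lambda$-Lipschitz-transitive for some $\Lambda$.
\item[(iii)] There are $C>0$ and $\alpha>1/3$ such that, for all $x,y,w\in S$, some $T\in\Iso(X)$ satisfies $Tx=y$ and $\|Tw-w\|\le C\|x-y\|^\alpha$.
\item[(iv)] $X$ is transitive and for each compact $F\subset X$ there is $\alpha>1/3$ with $\sup_{w\in F}e_\delta(w)=O(\delta^\alpha)$ as $\delta\to0$.
\end{itemize}
\end{cor}

\begin{proof}
Plane rotations give (i) $\implies$ (ii), and (ii) $\implies$ (iii) $\implies$ (iv) are immediate. Suppose $X$ is transitive and is not a Hilbert space. By Theorem~\ref{th:main} there are $c>0$ and $w_n\in S$ with $e_{2^{-n}}(w_n)\ge c\,2^{-n/3}$. Then (iv) fails for $F=\{0\}\cup\{w_n/n:n\ge1\}$.
\end{proof}

Thus a separable transitive space is a Hilbert space precisely when Effros's theorem holds in it, on compact sets, with a H\"older exponent greater than $1/3$.

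\section{Questions and proper names}\label{sec:misc}

\subsection*{What is left}
The natural statement that we have been unable to prove or disprove is the following.

\begin{quest}\label{q:zero}
Is $X$ a Hilbert space whenever $\omega_X(\delta)\to0$ as $\delta\to0$?
\end{quest}

By Theorem~\ref{th:iso} this is a question about renormings of Hilbert spaces. Our argument stops at the exponent $1/3$ because it compares a main term of size $\delta$ with the error $\omega(\delta)^3$ allowed by \eqref{eq:cubic}. We also do not know whether the isometric theorem has a version for individual vectors, in the spirit of Theorem~\ref{th:rate}.

\begin{quest}
Can compact sets be replaced by singletons in Corollary~\ref{cor:equiv}(iv)?
\end{quest}

\subsection*{Wojty\'nski and Cabello S\'anchez}
According to \cite[Section 4]{wheeling}, Lipschitz transitivity goes back to Wojty\'nski, who claimed that separable LT spaces are Hilbert spaces, with a faulty proof. Corollary~\ref{cor:equiv} confirms the claim. The idea of transporting derivatives of the norm by small isometries, which underlies Lemma~\ref{lem:hess}, comes from that work as developed in \cite{wheeling}. Isometries cannot be replaced by contractions in our results: F. and J. Cabello S\'anchez \cite[Theorem 4.2]{dynamics} showed that, for every $C^2$ norm of positive curvature on the plane, nearby unit vectors are joined by contractive automorphisms near the identity. So the analogue of Question~\ref{q:zero} for contractions has a negative answer.

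\subsection*{Finet}
The principle that transitivity improves the moduli of convexity and smoothness is due to Finet \cite{finet}. Uniform convexity and smoothness under hypotheses on the operator norm were obtained in \cite{CDKKLM} and, at a single scale, in \cite{BRP}. These are the closest antecedents of Theorem~\ref{th:iso}.

\subsection*{Ivanov, Mamaev and Nordskova; Constantin, E and Titi}
When $\gamma=0$, the last part of Proposition~\ref{prop:plane} is the classical fact that a closed convex curve whose normals are given by a linear map is an ellipse. Linear fields tangent to convex surfaces play a similar role in work on Banach's isometric subspace problem; see \cite{IMN}. The way in which a cubic error produces the exponent $1/3$ resembles the proof of energy conservation in Onsager's conjecture \cite{CET}. No result from either paper is used here.

\end{document}
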